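\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}

\title[Fully parabolic fractional Keller-Segel]{Boundedness versus blowup for the fully parabolic fractional logistic Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fully parabolic Keller-Segel system on the $d$-dimensional torus, with cell diffusion of order $\alpha\in(0,2)$, sensitivity $\chi>0$ and logistic rate $r\ge0$. For $d=1,2$ and every relaxation time of the signal, we prove that all smooth solutions are global and uniformly bounded if $\alpha\ge d(1-r/\chi)$, and that some of them blow up in finite time otherwise. The same dichotomy holds for $d=3$ when $\alpha<3/2$, for $d=4$ when $\alpha<1$, and in every dimension when $r=0$. This answers a question of Burczak and Granero-Belinch\'on.
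\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{align}
\pat u&=-\Lambda^\alpha u-\chi\nabla\cdot(u\nabla v)+ru(1-u)&&\text{in }\TT^d\times(0,T),\label{eq1}\\
\tau\pat v&=\Delta v-v+u&&\text{in }\TT^d\times(0,T),\label{eq2}\\
u(0)&=u_0\ge0,\qquad v(0)=v_0\ge0&&\text{in }\TT^d,\label{eq3}
\end{align}
on the torus $\TT^d=[-\pi,\pi]^d$. Here $\Lambda^\alpha=(-\Delta)^{\alpha/2}$, and our standing assumptions are
\[
0<\alpha<2,\qquad \tau>0,\qquad \chi>0,\qquad r\ge0 .
\]
The function $u$ is the density of cells that perform L\'evy flights, and $v$ is the concentration of an attractant that they secrete. We ask for which parameters the cells can aggregate into a singularity.

\subsection{Classical diffusion}
For $\alpha=2$ and $r=0$ this is the model of Keller \& Segel \cite{KS}. Its solutions may blow up when $d\ge2$, see Herrero \& Vel\'azquez \cite{HV} and Winkler \cite{W13}. Any $r>0$ prevents blowup in the plane (Osaki, Tsujikawa, Yagi \& Mimura \cite{OTYM}). A large $r/\chi$ does so in higher dimensions (Winkler \cite{W10}; see Jiang \cite{Jiang} for an explicit condition).

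More is known for the parabolic-elliptic simplification $\tau=0$. Tello \& Winkler \cite{TW} proved boundedness for $r/\chi>1-2/d$, and Kang \& Stevens \cite{KaS} obtained global solutions in the case of equality. Blowup in spite of quadratic damping was found by Fuest \cite{Fuest} for $d\ge5$. Liu, Wang \& Zhou \cite{LWZ} obtained it on $\RR^3$ for every damping coefficient below the Tello--Winkler value.

\subsection{Prior results for fractional diffusion}

\subsubsection{The parabolic-elliptic case $\tau=0$}
Let first $r=0$. In one dimension solutions are global for $\alpha>1$ (Escudero \cite{Esc}) and for $\alpha=1$ (Burczak \& Granero-Belinch\'on \cite{BG3}), and they may blow up for $\alpha<1$ (Bournaveas \& Calvez \cite{BC}). For blowup in higher dimensions see Biler \& Karch \cite{BK}.

For $0<r<\chi$ and $d=1,2$, Burczak \& Granero-Belinch\'on showed that solutions are global \cite{BG4,BG5} and uniformly bounded \cite{BG} whenever
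\[
\alpha>d\left(1-\frac r\chi\right).
\]
Their proofs rest on the identity $-\Delta v=u-v$, which allows one to compare aggregation and damping pointwise.

\subsubsection{The fully parabolic case $\tau>0$}
Here the identity acquires the term $-\tau\pat v$. This term has no sign, and linear parabolic theory only shows that it is of the same size as $u$. Small data were treated by Wu \& Zheng \cite{WZ}. For large data and $d=1$, global smoothness was proved in \cite{BG2} when $\alpha>1$, and when $\alpha=1$ and $r>0$. The question whether large solutions of the fully parabolic fractional system are global or can blow up is recorded as open in \cite[Section 1.3]{BG}. We know of no earlier example of blowup for \eqref{eq1}--\eqref{eq3} with $\alpha<2$.

\subsection{Purpose of this paper}
We answer this question for all values of the parameters in dimensions one and two, and in all dimensions when $r=0$. The borderline is $\alpha=d(1-r/\chi)$. It does not depend on $\tau$, and it belongs to the regular side. We obtain the same answer for a range of $\alpha$ in dimensions three and four.

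\subsection{Notation}
We write $B_\rho(x)$ for balls, $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The tensor of derivatives of order $i$ is $\nabla^if$, and $|\cdot|$ is the Euclidean norm. For a function on $\TT^d\times(0,T)$, extended by zero to negative times, we put
\[
\ul{f}_q=\sup_{t\le T}\|f\|_{L^q(\TT^d\times(t-1,t))},
\]
and likewise for functions of time alone. The positive constants $c,C$ may change from line to line.

\section{Main results and their discussion}

By a solution we mean the maximal smooth solution that starts from nonnegative $u_0,v_0\in C^\infty(\TT^d)$. It is unique and nonnegative, and it can only cease to exist if $u$ becomes unbounded (Lemma \ref{lem:local}).

\subsection{Classical solvability and uniform-in-time boundedness}

\begin{theorem}\label{thm1}
Assume that
\begin{equation}\label{thr}
\alpha\ge d\left(1-\frac r\chi\right).
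\end{equation}
If $d\ge3$, assume also that $r/\chi>(d-1)/4$. Then every solution of \eqref{eq1}--\eqref{eq3} is global and
\[
\sup_{t\ge0}\|u(t)\|_{L^\infty}<\infty .
\]
If $r>0$, then $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}$ is bounded by a constant that depends only on $d,\alpha,\tau,\chi,r$.
\end{theorem}

\subsection{Finite-time blowup}

\begin{theorem}\label{thm2}
Let $d\ge1$ and $0\le r<\chi$. Assume that, for some integer $j\ge1$,
\begin{equation}\label{beta}
\beta:=\frac{\chi}{d(\chi-r)}+\frac1{2j}\in\left(\frac12,\frac1\alpha\right).
\end{equation}
Then there are $C,\delta>0$ and a smooth, positive, radially decreasing function $\Phi$ on $\RR^d$, with $\Phi(0)=\chi/(\chi-r)$, such that the following holds. For every small $T>0$ there is a solution of \eqref{eq1}--\eqref{eq3} on $[0,T)$ with
\[
\sup_{x\in\TT^d}\left|\chi(T-t)\,u(x,t)-\Phi\left(\frac{x}{(T-t)^\beta}\right)\right|\le C(T-t)^\delta .
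\]
Its initial mass $\|u_0\|_{L^1}$ tends to zero as $T\to0$.
\end{theorem}

\subsection{The sharp threshold}

\begin{corol}\label{cor1}
Suppose that one of the following holds:
\[
d\le2;\qquad d=3\text{ and }\alpha<\tfrac32;\qquad d=4\text{ and }\alpha<1;\qquad r=0.
\]
If $\alpha\ge d(1-r/\chi)$, then all solutions of \eqref{eq1}--\eqref{eq3} are global and uniformly bounded. If $\alpha<d(1-r/\chi)$, then some solutions blow up in finite time.

The last assertion also holds in any dimension, provided that $d(1-r/\chi)\le2$ or $\alpha<24/13$.
\end{corol}

\subsection{Discussion}
A nearly flat peak of height $A$ and radius $\rho$ obeys $A'\approx(\chi-r)A^2$ and $\rho'\approx-\chi A\rho/d$, if the signal follows it instantly. Hence $A\sim\rho^{-d(1-r/\chi)}$, and \eqref{thr} compares this rate with the diffusion rate $\rho^{-\alpha}$. The main task in both theorems is to show that the signal does follow the peak, that is, that $\pat v$ is of lower order than $u$.

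In Theorem \ref{thm1} this has to be shown for arbitrary solutions. We do so in Lemma \ref{lem:vt}, through a heat equation for $\pat v+\frac12|\nabla v|^2+\Lambda^\alpha v-rv$ that contains no derivative of $u$. That lemma needs the absence of concentration at the parabolic scale, which is Lemma \ref{lem:morrey}. Equality in \eqref{thr} leaves no damping to spare, and there we remove $\pat v$ exactly with an exponential weight.

The additional hypothesis for $d\ge3$ enters only through Lemma \ref{lem:morrey}. We do not know whether it is needed. In particular, for $d=3$ and $\alpha\ge3/2$ the range $1-\alpha/3\le r/\chi\le1/2$ remains undecided. Also, for $d\ge3$ and $\alpha\ge24/13$, the discreteness of $\beta$ in \eqref{beta} makes us miss some values of $r/\chi$ in $(0,1-2/d)$.

Several of our tools come from earlier work.
\begin{itemize}
\item The passage from an $L^p$ bound with $p>d/\alpha$ to an $L^\infty$ bound follows \cite{BG}, compare also \cite{CV}. For $d=\alpha=1$, $r=0$ we pass to a primitive of $u$, as in \cite{BG3}.
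\item The combination $u+\frac{\chi\tau}2|\nabla v|^2$ goes back to \cite{W10}. Maximal regularity and weights depending on $v$ are common in chemotaxis, see for instance \cite{Cao,CPZ}. The pointwise estimate of potentials in Lemma \ref{lem:vt} is modelled on Hedberg's \cite{Hed}.
\item For $d=3$ the profiles $\Phi$ were found in \cite{LWZ}, where they are used with $\beta<1/2$ and $\tau=0$. Treating dissipation as a perturbation, with two levels of regularity and finitely many unstable modes, is the scheme of \cite{MRRS}. See \cite{OP} for a related construction with fractional dissipation.
\end{itemize}

\section{Proof of Theorem \ref{thm1} (classical solvability and uniform-in-time bounds)}

In this section and the next we replace $(u,v)$ by $(\chi u,\chi v)$ and put $\mu=r/\chi$. The system becomes
\begin{equation}\label{sys}
\pat u=-\Lambda^\alpha u-\nabla\cdot(u\nabla v)+ru-\mu u^2,\qquad Lv=u,\qquad L=\tau\pat-\Delta+1 .
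\end{equation}

\subsection{Preliminaries}
We work on $[0,T]$, where $T$ is smaller than the maximal existence time $T_{\max}$. Constants may depend on the parameters and on the data, but never on $T$. By Lemma \ref{lem:local} it suffices to bound $u$ by such a constant. We also fix $t_1\in(0,T_{\max})$. On $[0,t_1]$ all derivatives of the solution are bounded.

Let $S(t)=e^{t(\Delta-1)/\tau}$ and $\Gamma f(t)=\tau^{-1}\int_0^tS(t-t')f(t')\,dt'$. Then $v=S(t)v_0+\Gamma u$ and
\begin{equation}\label{duh}
\pat v=S(t)\pat v(0)+\Gamma\big(-\Lambda^\alpha u-\nabla\cdot(u\nabla v)+ru-\mu u^2\big).
\end{equation}
If $A$ is one of the operators $1,\nabla,\Lambda^\alpha$, of order $a=0,1,\alpha$ respectively, then
\begin{equation}\label{heat}
\|AS(t)f\|_{L^q}\le Ct^{-\frac a2-\frac d2(\frac1p-\frac1q)}e^{-\frac t{2\tau}}\|f\|_{L^p},\qquad1\le p\le q\le\infty .
\end{equation}
Parabolic $L^q$ theory \cite[Chapter IV]{LSU} and the exponential decay of $S(t)$ give
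\begin{equation}\label{MR}
\ul{\,|v|+|\nabla v|+|\nabla^2v|\,}_q\le C_q\ul{u}_q+C,\qquad1<q<\infty .
\end{equation}
Here $C_q$ does not depend on the data, and by interpolation it is bounded for $q\in[2,3]$. We will also use that nonnegative functions of time with $y'+cy+g\le f$ satisfy
\begin{equation}\label{ODE}
\sup y+\ul{g}_1\le C(c)\big(y(0)+\ul{f}_1\big).
\end{equation}

Integrating \eqref{sys} over $\TT^d$ shows that $\|u(t)\|_{L^1}+\|v(t)\|_{L^1}\le C$. If $r>0$ it also gives $\ul{u}_2\le C$, and so by \eqref{MR}
\begin{equation}\label{E}
\ul{E}_1\le C,\qquad\text{where }E=u^2+|\nabla v|^2+|\nabla^2v|^2 .
\end{equation}
Finally, for $p>1$, testing with $u^{p-1}$ and using \eqref{basic} yields
\begin{equation}\label{Lp}
\frac1p\frac d{dt}\int u^p+\mu\int u^{p+1}\le-\frac{p-1}p\int u^p\Delta v+r\int u^p .
\end{equation}

\begin{lem}\label{lem:crit}
Let $p\ge1$, $p>d/2$ and $0<\gamma<\alpha$. Suppose that
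\[
\|u(t)\|_{L^p}\le K,\qquad\int_{B_\rho(x)}u(t)\le K\rho^{d-\gamma}
\]
for all $x$, $t<T_{\max}$ and $\rho\le1$. Then $u$ is bounded. In particular, $u$ is bounded if it is bounded in $L^p$ for some $p\ge1$ with $p>d/\alpha$.
\end{lem}

\begin{proof}
Let $M$ be the maximum of $u$ on $\TT^d\times[0,T]$. We may assume that $M>1+\|u_0\|_{L^\infty}$. We have $\|u\|_{L^{2p}}^2\le KM$ and $2p>d$, so \eqref{heat} gives $|\nabla v|\le CM^{1/2}$. Then by \eqref{duh} and \eqref{heat}
\[
|\pat v|\le C+C\sup_{t\le T}\big(\|u\|_{L^\infty}+\|u\nabla v\|_{L^{2p}}+\|u^2\|_{L^p}\big)\le CM .
\]
Hence $-\Delta v\le u-\tau\pat v\le CM$. At a point where $u=M$, Lemma \ref{lem:point} gives
\[
0\le\pat u\le CM^2-cM^{1+\alpha/\gamma}.
\]
Since $\alpha>\gamma$, this bounds $M$. For the last statement take $\gamma=d/p$.
\end{proof}

\subsection{The case $r=0$}
Here \eqref{thr} means $d=1$ and $\alpha\ge1$. If $\alpha>1$, Lemma \ref{lem:crit} applies with $p=\gamma=1$.

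Let $\alpha=1$. Denote spatial means by a bar, and let $U$ be the primitive of $u-\bar u$ with mean zero. Then $|U|\le C$, and $U$ and $w=v_x+U$ satisfy
\[
\pat U=-\Lambda U-uv_x+\overline{uv_x},\qquad Lw=U+\tau\pat U .
\]
Write Duhamel's formula for $w$ on $(t-\eps,t)\cap(0,t)$. Since $\|S(\eps)w\|_{L^\infty}\le C_\eps(\|v\|_{L^1}+\|U\|_{L^\infty})$, the bound \eqref{heat} gives
\[
\|v_x(t)\|_{L^\infty}\le C_\eps+C\sqrt\eps\,\sup_{t\le T}\|uv_x\|_{L^1}\le C_\eps+C\sqrt\eps\,\sup_{t\le T}\|v_x\|_{L^\infty}.
\]
Taking $\eps$ small we get $|v_x|\le C$. Thus $\pat U+bU_x+\Lambda U=f$, where $b=v_x$ and $f=\overline{uv_x}-\bar uv_x$ are bounded.

By a theorem of Silvestre \cite{Sil}, a bounded smooth solution of such an equation on $\RR\times[t-t_1,t]$ satisfies $\|U(t)\|_{C^\kappa}\le C(\sup|U|+\sup|f|)$, where $\kappa\in(0,1)$ and $C$ depend only on $t_1$ and $\sup|b|$. Hence $\int_{B_\rho(x)}u\le C\rho^\kappa$, and Lemma \ref{lem:crit} applies with $p=1$, $\gamma=1-\kappa$.

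In the rest of this section $r>0$.

\subsection{No concentration at the parabolic scale}
For $\rho\le1$ put
\[
\omega(\rho)=\sup\Big\{\varrho^{2-d}\iint_{Q_\varrho(x,t)}E\ :\ \varrho\le\rho,\ x\in\TT^d,\ t<T_{\max}\Big\}.
\]

\begin{lem}\label{lem:morrey}
If $d\le2$, or if $d\ge3$ and $\mu>(d-1)/4$, then $\omega(\rho)\to0$ as $\rho\to0$.
\end{lem}

\begin{proof}
For $d=1$ this follows from \eqref{E}. Let $d=2$. For $p\in(1,2]$, the inequalities \eqref{Lp}, \eqref{ODE} and \eqref{MR} give
\[
\mu\ul{u}_{p+1}^{p+1}\le C_0(p-1)\ul{u}_{p+1}^p\big(C_{p+1}\ul{u}_{p+1}+C\big)+C
\]
with an absolute constant $C_0$. For $p$ close to $1$ this bounds $\ul{u}_{p+1}$, and hence $\ul{E}_{(p+1)/2}$. The claim follows from H\"older's inequality.

Now let $d\ge3$. We place the origin at an arbitrary point, and no constant will depend on this choice. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. For $\rho\le1$ put
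\[
\phi=|x|^{2-d},\qquad\eta_\rho=\eta(\cdot/\rho),\qquad\phi_\rho=\eta_\rho^2\phi .
\]

\emph{Step 1: a weighted inequality.} We claim that for every $\eps>0$
\begin{equation}\label{hess}
\int\phi_\rho(\Delta v)^2\le(d-1+\eps)\int\phi_\rho|\nabla^2v|^2+C_\eps\rho^{-d}\int_{B_\rho}|\nabla v|^2 .
\end{equation}
Let $n=x/|x|$, $v_n=n\cdot\nabla v$, $H=\nabla^2v$, $a=Hn\cdot n$ and $b=Hn-an$. The trace of $H$ on $n^\perp$ is $\Delta v-a$, so
\[
|H|^2\ge a^2+2|b|^2+\frac{(\Delta v-a)^2}{d-1}.
\]
It follows that
\[
(\Delta v)^2\le(d-1)|H|^2+2N,\qquad N=a(\Delta v-a)-|b|^2=a\Delta v-|Hn|^2 .
\]
For $x\ne0$, direct differentiation gives
\begin{align*}
\nabla\cdot\big(\phi\,v_n(n\Delta v-Hn)\big)&=\phi N-|x|^{1-d}(\nabla v\cdot Hn-d\,av_n),\\
\nabla\cdot\big(\tfrac12|x|^{1-d}(|\nabla v|^2-d\,v_n^2)\,n\big)&=|x|^{1-d}(\nabla v\cdot Hn-d\,av_n).
\end{align*}
So $\phi N=\nabla\cdot J$, where $J$ is the sum of these two fields. The flux of $J$ through small spheres tends to zero, because $|\xi|^2-d(\xi\cdot n)^2$ has spherical mean zero for each fixed vector $\xi$. Therefore $\int\phi_\rho N=-2\int\eta_\rho\nabla\eta_\rho\cdot J$, and \eqref{hess} follows from Young's inequality.

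\emph{Step 2: a scale-invariant bound.} The function $F=u+\frac\tau2|\nabla v|^2$ satisfies
\[
\pat F=-\Lambda^\alpha u+\tfrac12\Delta|\nabla v|^2-|\nabla^2v|^2-|\nabla v|^2-u\Delta v+ru-\mu u^2 .
\]
We test this with $\phi_\rho$. Since $\phi$ is superharmonic, $\Delta\phi_\rho\le C\rho^{-d}\mathbf 1_{B_\rho}$. For the fractional term we use Lemma \ref{lem:newton}. For the term $u\Delta v$ we pick $\mu'\in(\frac{d-1}4,\mu)$, write $|u\Delta v|\le\mu'u^2+(\Delta v)^2/(4\mu')$ and apply \eqref{hess}. The result is
\begin{equation}\label{loc}
\frac d{dt}\int\phi_\rho F+c\int\phi_\rho E\le C\rho^{-d}\int_{B_\rho}|\nabla v|^2+C\int_{\RR^d}\frac{\rho^2\,u\,dx}{(\rho+|x|)^{d+\alpha}}+C .
\end{equation}
Take $\rho=1$. Since $F\le C(1+E)$, we obtain from \eqref{E} and \eqref{ODE}
\begin{equation}\label{kato}
\int_{B_{1/2}}\phi F(t)+\int_{t-1}^t\int_{B_{1/2}}\phi E\le C\qquad\text{for all }t<T_{\max}.
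\end{equation}
In particular, for any $\rho\le1$ the last two terms in \eqref{loc} are at most $C\rho^{-\alpha}$.

\emph{Step 3: smallness.} It suffices to consider cylinders $Q_\rho=Q_\rho(0,t_0)$ with $t_0\ge t_1$ and $4\rho^2\le\min\{t_1,\frac14\}$. Multiply \eqref{loc} by $(t-t_0+\rho^2)/\rho^2$ and integrate over $I=(t_0-\rho^2,t_0)$. This gives
\begin{equation}\label{cacc}
\iint_{Q_{\rho/2}}\phi E\le C\rho^{-2}\iint_{Q_\rho}\phi F+C\rho^{2-\alpha}.
\end{equation}
We estimate the right-hand side by means of
\[
D(\rho)=\iint_{Q_{2\rho}}\frac{|x|}\rho\,\phi E+\int_{B_{2\rho}}\frac{|x|}\rho\,\phi\,|\nabla v(t_0)|^2 .
\]
By the Cauchy--Schwarz inequality, $\rho^{-2}\iint_{Q_\rho}\phi u\le CD(\rho)^{1/2}$. Next, $g(t)=\int\eta_{2\rho}^2|\nabla v|^2$ satisfies
\[
\frac\tau2g'=-\int(\Delta v+u)\,\nabla\cdot(\eta_{2\rho}^2\nabla v)-g,\qquad\text{so}\qquad|g'|\le C\rho^{-2}g+C\int_{B_{2\rho}}E .
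\]
Gronwall's lemma, applied backwards from $t_0$, gives $\rho^{2-d}g\le CD(\rho)$ on $I$. Hardy's inequality $\int\phi|f|^2\le\int|x|^2\phi|\nabla f|^2$, with $f=\eta_\rho\nabla v$, gives
\[
\int_{B_\rho}\phi|\nabla v|^2\le C\rho\int_{B_\rho}|x|\,\phi\,|\nabla^2v|^2+C\rho^{2-d}g .
\]
Hence the right-hand side of \eqref{cacc} is at most $C\big(D(\rho)^{1/2}+D(\rho)+\rho^{2-\alpha}\big)$.

The sum of $|x|/\rho$ over the dyadic $\rho\ge|x|/2$ is at most $4$. So, by \eqref{kato}, the sum of $D(\rho)$ over the admissible dyadic $\rho$ is bounded. For every large integer $l$ there is therefore $\rho\in[2^{-2l},2^{-l}]$ with $D(\rho)\le C/l$. For all $\varrho\le2^{-2l-1}$ we conclude that
\[
\varrho^{2-d}\iint_{Q_\varrho}E\le\iint_{Q_{\rho/2}}\phi E\le Cl^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The time derivative of the signal is of lower order}

\begin{lem}\label{lem:vt}
Suppose that $\omega(\rho)\to0$ as $\rho\to0$. Then for all $q\in(2,\infty)$ and $\eps>0$
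\[
\ul{\pat v}_q\le\eps\ul{u}_q+C_\eps .
\]
\end{lem}

\begin{proof}
We have $L(\pat v+\Lambda^\alpha v-rv)=-\nabla u\cdot\nabla v-u\Delta v-\mu u^2$ and
\[
L\big(\tfrac12|\nabla v|^2\big)=\nabla u\cdot\nabla v-|\nabla^2v|^2-\tfrac12|\nabla v|^2 .
\]
Hence
\[
h=\pat v+\tfrac12|\nabla v|^2+\Lambda^\alpha v-rv
\]
satisfies $|Lh|\le CE$, and so $|h|\le C+C\,\Gamma E$.

For $i=0,1$, the kernel of $\nabla^iS(t)$ is bounded by $C(|x|+\sqrt t)^{-d-i}$ when $t\le1$, and by $Ce^{-t/\tau}$ when $t\ge1$. Fix $\rho\le1$. A dyadic decomposition and \eqref{E} give, at each point $(x,t)$,
\[
|h|\le C_\rho+C\sum_\varrho A_\varrho,\qquad|\nabla v|\le C_\rho+C\sum_\varrho\varrho^{-d-1}\iint_{Q_\varrho(x,t)}u\le C_\rho+C\sum_\varrho A_\varrho^{1/2}.
\]
Here $\varrho$ runs over $\rho,\rho/2,\rho/4,\dots$ and $A_\varrho=\varrho^{-d}\iint_{Q_\varrho(x,t)}E$. Let $\cM=\sup_{\varrho\le1}\varrho^{-2}A_\varrho$ be the local parabolic maximal function of $E$. Then
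\[
A_\varrho\le\min\{\omega(\rho)\varrho^{-2},\ \varrho^2\cM\}.
\]
Splitting the sums where the two bounds agree, we find
\[
|h|+|\nabla v|^2\le C_\rho+C\big(\omega(\rho)\,\cM\big)^{1/2}.
\]
Since $q/2>1$, the maximal theorem and \eqref{MR} give $\ul{\cM^{1/2}}_q\le C(1+\ul{u}_q)$. Since $\alpha<2$, we also have
\[
\|\Lambda^\alpha v\|_{L^q}+\|v\|_{L^q}\le\eps\|v\|_{W^{2,q}}+C_\eps\|v\|_{L^1}.
\]
The lemma follows from the definition of $h$ and \eqref{MR}, once $\rho$ is small.
\end{proof}

\subsection{Conclusion of the proof}
Let $p>1$ and $1/p>1-\mu$, so that $c_p=\mu-\frac{p-1}p>0$. Inserting $-\Delta v\le u-\tau\pat v$ into \eqref{Lp} we get
\[
\frac1p\frac d{dt}\int u^p+\frac1p\int u^p+\frac{c_p}2\int u^{p+1}\le\tau\int u^p|\pat v|+C .
\]
By \eqref{ODE} and Lemmas \ref{lem:morrey} and \ref{lem:vt}, with $q=p+1$, the last integral can be absorbed. Thus
\begin{equation}\label{sub}
\sup_t\|u(t)\|_{L^p}<\infty\qquad\text{whenever }p>1\text{ and }1/p>1-\mu .
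\end{equation}
If the inequality \eqref{thr} is strict, we can take $p>d/\alpha$ here, and Lemma \ref{lem:crit} shows that $u$ is bounded.

\subsubsection{The critical case}
Let $\alpha=d(1-\mu)$, and put $p_*=d/\alpha=1/(1-\mu)>1$. By \eqref{sub}, $u$ is bounded in $L^p$ for every $p<p_*$. Since $d/p_*=\alpha<2$, it follows from \eqref{heat} that $v$ is bounded, and that $\nabla v$ is bounded in $L^{2q}$ for some $q>p_*$.

For $p\in[p_*,p_*+1]$ let $\psi=e^{(p-1)\tau v}$, so that $1\le\psi\le C$. We compute
\begin{multline*}
\frac d{dt}\int\psi u^p+p\int\psi u^{p-1}\Lambda^\alpha u\\
=\int\psi u^p\Big((p-1)(\tau\pat v-\Delta v)-p\mu u+(p-1)\tau|\nabla v|^2+pr\Big).
\end{multline*}
Since $\tau\pat v-\Delta v\le u$, the first two terms in the bracket add up to at most $(p/p_*-1)u$.

Let primes denote conjugate exponents, and put $N_p=\|u\|_{L^{pp_*'}}^p$. Sobolev's inequality says that $N_p\le C\|\Lambda^{\alpha/2}u^{p/2}\|_{L^2}^2+C\|u\|_{L^p}^p$. Therefore Lemma \ref{lem:weight} and H\"older's inequality give
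\[
\frac d{dt}\int\psi u^p+cN_p\le C(p-p_*)\|u\|_{L^{p_*}}N_p+C\|u\|_{L^{pq'}}^p ,
\]
with $c,C$ independent of $p$. As $q'<p_*'$, interpolation with $L^1$ bounds the last term by $\frac c2N_p+C$. Moreover $\int\psi u^p\le CN_p$.

The choice $p=p_*$ now shows that $u$ is bounded in $L^{p_*}$. Knowing this, we take $p>p_*$ so close to $p_*$ that the first term on the right is at most $\frac c4N_p$. Then $u$ is bounded in $L^p$, and Lemma \ref{lem:crit} applies.

\subsubsection{The data-independent bound}
For $r>0$ and large times, the data enter the above estimates only through exponentially decaying terms. These are $S(t)$ applied to initial values, and the contribution of $y(0)$ in \eqref{ODE}. All the suprema in time are now known to be finite, so we can repeat the argument with $\limsup_{t\to\infty}$ in place of $\sup_t$, also in the definitions of $\ul{\cdot}_q$ and $\omega$. Then \eqref{MR} and \eqref{ODE} hold without their data terms. We obtain $\limsup_{t\to\infty}\|u\|_{L^p}\le K$, where $p>d/\alpha$ and $K$ depend only on the parameters.

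Let $M(t)=\|u(t)\|_{L^\infty}$ and $M_\infty=\limsup_{t\to\infty}M(t)$. The proof of Lemma \ref{lem:crit} gives
\[
M'\le C(1+M_\infty)^2-cM^{1+\alpha p/d}
\]
for almost all large $t$, with $c,C$ independent of the data. Hence $cM_\infty^{1+\alpha p/d}\le C(1+M_\infty)^2$, which bounds $M_\infty$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2} (finite-time blowup) and of the corollary}

We keep the normalisation \eqref{sys} and write $\lambda=1-\mu$, so that $\beta=\frac1{d\lambda}+\frac1{2j}$ and $d\beta>1$. Since $\beta>1/2$, we can fix $q$ with $\max\{d,d\beta\}<q<2d\beta$. We also fix $q_0$ with $\max\{1,q/2\}<q_0<q$, and put
\[
\theta=1-\frac{d\beta}q\in\Big(0,\frac12\Big),\qquad a_0=\frac d2\Big(\frac1{q_0}-\frac1q\Big)\in\Big(0,\frac12\Big),\qquad k=4j,\qquad m=k+2 .
\]

Let $\varpi=\langle y\rangle^{-d/2}$. For a weight $w\in\{1,\varpi\}$ and $l\ge1$ we use the Sobolev norm
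\[
\|f\|_{l,w}^q=\int\big(|f|^q+|\nabla^lf|^q\big)\,w\,dy ,
\]
which also controls the intermediate derivatives. Let $Y$ be the space of even functions on $\RR^d$ with finite norm $\|\cdot\|_Y=\|\cdot\|_{k,\varpi}$.

The singular integral $\cR=\nabla^2(-\Delta)^{-1}$ is bounded in all these norms, because $\varpi$ is a Muckenhoupt $A_q$ weight \cite[Chapter V]{Stein}. We denote by $\cK f$ the vector field with $\nabla\cK f=\cR f$ and $\cK f(0)=0$. Thus $\nabla\cdot\cK f=-f$.

\subsection{The profile}

\begin{lem}\label{lem:profile}
There is a smooth, positive, radially decreasing function $\Phi$ with $\Phi(0)=1/\lambda$ such that
\begin{equation}\label{prof}
X\cdot\nabla\Phi+\Phi=\lambda\Phi^2,\qquad\text{where }X=\beta y+\cK\Phi .
\end{equation}
The matrix $\nabla X$ is symmetric, $\nabla X\ge\frac1{2j}\mathrm{Id}$, and for all $i\ge0$
\begin{equation}\label{decay}
|\nabla^i\Phi|+|\nabla^i\cR\Phi|\le C_i\langle y\rangle^{-1/\beta-i}.
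\end{equation}
\end{lem}

\begin{proof}
For radial $\Phi$ we have $\cK\Phi=-Wy$, where $W$ is $1/d$ times the mean of $\Phi$ over $B_{|y|}$. With $'=d/d\log|y|$, equation \eqref{prof} becomes
\[
(\beta-W)\Phi'=-\Phi(1-\lambda\Phi),\qquad W'=\Phi-d\,W .
\]
The point $(\frac1\lambda,\frac1{d\lambda})$ is a saddle, with eigenvalues $2j$ and $-d$. Its unstable manifold is analytic, and the flow on it can be linearised analytically. This gives a solution which is a convergent power series in $|y|^{2j}$, with $\Phi=\frac1\lambda-|y|^{2j}+\cdots$.

As long as $0<\Phi<1/\lambda$ we have $\beta-W\ge\frac1{2j}$, hence $\Phi'<0$ and $W'<0$. So the solution is global and positive, and $\Phi$ and $W$ decay like a power of $|y|$. Then $\Phi'/\Phi+1/\beta$ is integrable at infinity with respect to $\log|y|$, and so $\Phi=O(|y|^{-1/\beta})$. The same bound holds for $W$, since $1/\beta<d$. Differentiating the system gives \eqref{decay}. The eigenvalues of $\nabla X$ are $\beta-W-W'$ and, if $d\ge2$, $\beta-W$.
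\end{proof}

We record a consequence of \eqref{decay}. Let $P$ be a vector field with $P(0)=0$, on $\RR^d$ or on a large cube centred at the origin. Since $q>d$, Morrey's inequality gives
\begin{equation}\label{morrey}
|P(y)|\le C\langle y\rangle\,\|\nabla P\|_{L^q(\varpi)} .
\end{equation}
For $i\ge1$, the function $\langle y\rangle\nabla^i\Phi$ lies in $L^q$ and tends to zero at infinity. We use these facts outside a large ball, and interpolation inside it. For $l\ge1$, $w\in\{1,\varpi\}$ and $\eps>0$ this yields
\begin{equation}\label{compact}
\|P\cdot\nabla\Phi\|_{l,w}\le\eps\|\nabla P\|_{l,w}+C_\eps\|P\|_{L^q(B_{R_\eps})}.
\end{equation}
The constants depend on $\Phi$ only through \eqref{decay}, and they do not depend on the cube.

\subsection{The linearised operator}
Put
\[
\cL_0f=-X\cdot\nabla f-f+2\lambda\Phi f,\qquad\cL f=\cL_0f-\cK f\cdot\nabla\Phi .
\]

\begin{lem}\label{lem:lin}
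The operator $\cL$ generates a strongly continuous semigroup on $Y$. There are $c_0>0$ and a finite-rank projection $\Pi$, commuting with the semigroup, such that the eigenvalues of $\cL$ on $\Pi Y$ have nonnegative real parts and
\[
\|e^{s\cL}(1-\Pi)\|_{Y\to Y}\le Ce^{-c_0s}\qquad\text{for }s\ge0 .
\]
\end{lem}

\begin{proof}
The semigroup $e^{s\cL_0}$ is given by the method of characteristics. Let $\partial_sf=\cL_0f$, $l\ge k$ and $w\in\{1,\varpi\}$. Since $\nabla\cdot X\le d\beta$ and $X\cdot\nabla w\le0$, we have
\[
\frac1q\frac d{ds}\int w|f|^q\le\int w\,(2\lambda\Phi-\theta)|f|^q .
\]
When we commute $\nabla^l$ with $X\cdot\nabla$, the matrix $\nabla X$ acts once on each of the $l$ indices of $\nabla^lf$. By Lemma \ref{lem:profile} and $\lambda\Phi\le1$,
\begin{multline*}
\frac1q\frac d{ds}\int w|\nabla^lf|^q\le\Big(2-\theta-\frac l{2j}\Big)\int w|\nabla^lf|^q\\
+C\sum_{i<l}\int w\,\langle y\rangle^{-1/\beta}|\nabla^lf|^{q-1}|\nabla^if| .
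\end{multline*}
Here $l/(2j)\ge2$. The factors $\Phi$ and $\langle y\rangle^{-1/\beta}$ are small outside a large ball $B_{R_0}$, and inside it we interpolate. We obtain
\begin{equation}\label{LY}
\frac d{ds}\|f\|_{l,w}\le-\frac{3\theta}4\|f\|_{l,w}+C\|f\|_{L^q(B_{R_0})}.
\end{equation}
The field $X$ points out of $B_{R_0}$, so the last norm is controlled by its initial value. Thus
\[
\|e^{s\cL_0}f\|_Y\le e^{-3\theta s/4}\|f\|_Y+C_s\|f\|_{L^q(B_{R_0})}.
\]
Restriction from $Y$ to $L^q(B_{R_0})$ is compact. Hence $e^{s\cL_0}$ maps the unit ball of $Y$ into finitely many balls of radius $3e^{-3\theta s/4}$. By Nussbaum's formula for the essential spectral radius \cite{Nus}, the essential growth bound of $e^{s\cL_0}$ is at most $-3\theta/4$.

By \eqref{compact}, the operator $\cL-\cL_0$ is compact on $Y$, so $e^{s\cL}$ has the same essential growth bound. A semigroup with negative essential growth bound has the stated decomposition. For these two facts see \cite[Sections IV.2 and V.3]{EN}.
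\end{proof}

\subsection{Self-similar variables}
We translate time so that the solution starts at $t=-T=-e^{-s_0}$, where $s_0$ is large. From now on constants do not depend on $s_0$ or on the solution. We take $u_0$ even and
\begin{equation}\label{v0}
v_0=(1-\Delta)^{-1}u_0 .
\end{equation}
Then the solution is even, and $\pat v=0$ at the initial time. Put
\[
s=-\log|t|,\qquad y=e^{\beta s}x,\qquad u=e^sU,\qquad v=e^{(1-2\beta)s}V,\qquad\tau\pat v=e^sZ .
\]
The variable $y$ ranges over $\Omega_s=e^{\beta s}\TT^d$, which we regard both as a torus and as a cube. With $D_s=\partial_s+\beta y\cdot\nabla$ and $\nu=e^{-(1-\alpha\beta)s}$, the system reads
\begin{equation}\label{ss}
\begin{gathered}
D_sU+U+\nu\Lambda^\alpha U=-\nabla\cdot(U\nabla V)-\mu U^2+re^{-s}U,\\
(e^{-2\beta s}-\Delta)V=U-Z .
\end{gathered}
\end{equation}
We write $\tn{\cdot}$ for the norm $\|\cdot\|_{m,1}$ on $\Omega_s$, and $f=O(e^{-cs})$ means $\tn{f}\le Ce^{-cs}$. Since $q>d$, this norm controls $m-1$ derivatives in $L^\infty$ and $\tn{fg}\le C\tn{f}\,\tn{g}$, uniformly in $s$.

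Fix a radial $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
\[
\Phi_s=\zeta(e^{-\beta s/2}y)\,\Phi,\qquad z=U-\Phi_s,\qquad P=\nabla V-\cK\Phi .
\]
Evenness gives $P(0)=0$. In the next three lemmas we assume that, for some $\delta>0$,
\begin{equation}\label{boot}
\tn{z}\le e^{-\delta s},\qquad\tn{Z}\le1\qquad\text{on an interval }[s_0,s_1].
\end{equation}
In Lemmas \ref{lem:Z} and \ref{lem:z} the exponent $c>0$ does not depend on $\delta$.

\begin{lem}\label{lem:Z}
We have $Z=O(e^{-cs})$.
\end{lem}

\begin{proof}
We argue in the variables $(x,t)$. Since $(1-\Delta)v=u-\tau\pat v$, the bounds \eqref{boot} and elliptic regularity give
\begin{align*}
\|\nabla^iu\|_{L^q}+\|\nabla^{i+2}v\|_{L^q}&\le C|t|^{-\theta-i\beta}&&(0\le i\le m),\\
\|\nabla^iu\|_{L^\infty}+\|\nabla^{i+2}v\|_{L^\infty}&\le C|t|^{-1-i\beta}&&(0\le i<m).
\end{align*}
Also $\|\nabla v\|_{L^\infty}\le C\|\nabla^2v\|_{L^q}\le C|t|^{-\theta}$. Consequently
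\begin{align*}
\|\nabla^i(u\nabla v)\|_{L^q}&\le C\big(|t|^{-\theta}+|t|^{\beta-1}\big)|t|^{-\theta-i\beta}&&(0\le i\le m),\\
\|\nabla^{i-1}(u^2)\|_{L^q}&\le C|t|^{\beta-1}|t|^{-\theta-i\beta}&&(1\le i\le m),\\
\|u^2\|_{L^{q_0}}&\le C|t|^{2\beta a_0-1}|t|^{-\theta}.
\end{align*}
Apply $\nabla^i$ to \eqref{duh}, whose first term vanishes by \eqref{v0}, and use \eqref{heat}. Each contribution to $\|\nabla^i\pat v\|_{L^q}$ is bounded by an integral
\[
C\int_{-T}^t(t-t')^{-a}\,|t'|^{a-1+b}\,|t'|^{-\theta-i\beta}\,dt',
\]
with the following exponents:
\[
\begin{array}{c|ccccc}
\text{term}&\Lambda^\alpha u&ru&\nabla\cdot(u\nabla v)&u^2,\ i\ge1&u^2,\ i=0\\ \hline
a&\alpha/2&0&1/2&1/2&a_0\\
b&1-\alpha/2&1&\min\{\frac12-\theta,\beta-\frac12\}&\beta-\frac12&(2\beta-1)a_0
\end{array}
\]
In every case $a<1$ and $b>0$. Take $c>0$ smaller than $\theta$ and than all these $b$. Since $|t'|\le1$, we may replace $b$ by $c$. The integral then converges over $(-\infty,t)$, and by scaling it is at most $C|t|^{c-\theta-i\beta}$. In the variables $(y,s)$ this is the claim.
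\end{proof}

Let $\cR_s=\nabla^2(e^{-2\beta s}-\Delta)^{-1}$ on $\Omega_s$. In the variable $x$ this is the fixed operator $\nabla^2(1-\Delta)^{-1}$ on $\TT^d$. So $\cR_s$ is bounded on $L^q(\Omega_s)$, and its kernel is bounded by $C|y|^{-d}$ on $\Omega_s\setminus\{0\}$, uniformly in $s$.

In the variable $x$, the kernels of $\cR_s$ and $\cR$ differ by at most $C|x|^{1-d}$ on $[-\pi-1,\pi+1]^d$. Convolution with this difference maps $L^{q_0}$ to $L^q$. H\"older's inequality on the support of $f$ then gives
\begin{equation}\label{compare}
\tn{\cR_sf-\cR f}\le Ce^{-\beta a_0s}\tn{f}\qquad\text{if }f=0\text{ for }|y|\ge2e^{\beta s/2}.
\end{equation}

\begin{lem}\label{lem:z}
We have $\nabla P=\cR_sz+O(e^{-cs})$ and
\begin{equation}\label{eqz}
D_sz+z+\nabla V\cdot\nabla z+\nu\Lambda^\alpha z=\lambda(2\Phi_s+z)z-P\cdot\nabla\Phi_s+O(e^{-cs}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{decay}, the norm of $\Phi-\Phi_s$ in $W^{m,q}(\RR^d)$ is at most $Ce^{-\theta s/2}$. Since $\nabla P=\cR_s(\Phi_s+z-Z)-\cR\Phi$, the first claim follows from \eqref{compare} and Lemma \ref{lem:Z}.

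The operator $(1-\Delta)^{-1}$ maps $L^q(\TT^d)$ to $L^\infty(\TT^d)$. After rescaling, this gives $e^{-2\beta s}\|\nabla^iV\|_{L^\infty}\le Ce^{-\beta ds/q}$ for $0\le i\le m$. Hence $-U\Delta V=U^2+O(e^{-cs})$, and \eqref{ss} becomes
\[
D_sU+U+\nabla V\cdot\nabla U+\nu\Lambda^\alpha U=\lambda U^2+O(e^{-cs}).
\]
On the other hand \eqref{prof}, \eqref{decay}, \eqref{basic} and $\alpha\beta<1$ give
\[
D_s\Phi_s+\Phi_s+\cK\Phi\cdot\nabla\Phi_s+\nu\Lambda^\alpha\Phi_s=\lambda\Phi_s^2+O(e^{-cs}).
\]
Subtracting, we get \eqref{eqz}.
\end{proof}

We now fix $c\le\min\{1-\alpha\beta,\beta a_0\}$ for which these two lemmas hold, and put
\[
\delta=\tfrac14\min\{c,c_0,\theta\},\qquad\sigma=\frac{\delta d}{8q},\qquad R=e^{\delta s/2},\qquad\zeta_R=\zeta(\cdot/R),\qquad\tilde z=\zeta_Rz .
\]
We regard $\tilde z$ as an element of $Y$. Note that $R^{-d/(2q)}=e^{-2\sigma s}$, that $2\sigma<\delta/4$, and that $\tn{\nabla P}\le Ce^{-\delta s}$ by Lemma \ref{lem:z}.

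\begin{lem}\label{lem:two}
If $s_0$ is large, then on $[s_0,s_1]$
\begin{gather}
\|\partial_s\tilde z-\cL\tilde z\|_Y\le Ce^{-(\delta+2\sigma)s},\label{low}\\
\frac d{ds}\tn{z}\le-\frac\theta2\tn{z}+\frac\theta{16}e^{-\delta s}+C\|\tilde z\|_Y .\label{high}
\end{gather}
\end{lem}

\begin{proof}
We first show that, on $\Omega_s$,
\begin{equation}\label{tail}
\|\nabla P-\cR\tilde z\|_{k,\varpi}\le Ce^{-(\delta+2\sigma)s}.
\end{equation}
By Lemma \ref{lem:z} and \eqref{compare}, it suffices to estimate $\cR_s(z-\tilde z)$. Where $|y|\ge R/2$, the weight provides the factor $R^{-d/(2q)}$. Where $|y|\le R/2$, we use that $z-\tilde z$ vanishes on $B_R$. The bound on the kernel and H\"older's inequality give $|\nabla^i\cR_s(z-\tilde z)|\le CR^{-d/q}\tn{z}$ there, for $i\le k$. Since $\int_{B_R}\varpi\le CR^{d/2}$, we obtain \eqref{tail}.

On the support of $\zeta_R$ we have $\Phi_s=\Phi$. Hence \eqref{eqz} gives
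\begin{align*}
\partial_s\tilde z-\cL\tilde z={}&\zeta_R\big(\lambda z^2-P\cdot\nabla z-\nu\Lambda^\alpha z+O(e^{-cs})\big)\\
&+z\,(\partial_s+X\cdot\nabla)\zeta_R+(1-\zeta_R)\,\cK\tilde z\cdot\nabla\Phi\\
&-\zeta_R\,(P-\cK\tilde z)\cdot\nabla\Phi .
\end{align*}
Since $m=k+2$ and $|P|\le CRe^{-\delta s}$ on $B_{2R}$, the first line has norm at most $Ce^{-3\delta s/2}$ in $Y$. The second line has unweighted norm $\|\cdot\|_{k,1}$ at most $C\tn{z}$ and vanishes on $B_R$, so the weight gains the factor $e^{-2\sigma s}$. The third line is estimated by \eqref{compact}, \eqref{morrey} and \eqref{tail}. This proves \eqref{low}.

For \eqref{high} we repeat the derivation of \eqref{LY} for equation \eqref{eqz} on the torus $\Omega_s$, with $l=m$ and $w=1$. Here we use $\nabla^mD_s=(D_s+m\beta)\nabla^m$ and
\[
\frac d{ds}\int_{\Omega_s}g=\int_{\Omega_s}(D_sg+d\beta g).
\]
The term with $\Lambda^\alpha$ has a favourable sign, by \eqref{basic}. After integration by parts, the velocity $\nabla V$ enters only through $\nabla^2V=\cR\Phi+\nabla P$ and its derivatives. The norms $\tn{\nabla P}$ and $\tn{2\Phi_s+z-2\Phi}$ are at most $Ce^{-\delta s}$. So these changes of the coefficients cost at most $Ce^{-\delta s}\tn{z}$, and for large $s_0$
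\[
\frac d{ds}\tn{z}\le-\frac\theta2\tn{z}+C\|z\|_{L^q(B_{R_0})}+\tn{P\cdot\nabla\Phi_s}+Ce^{-cs}.
\]
The second term on the right is at most $C\|\tilde z\|_Y$. Inequality \eqref{compact} holds for $\Phi_s$ uniformly in $s$. Together with \eqref{morrey} and \eqref{tail}, it gives
\[
\tn{P\cdot\nabla\Phi_s}\le C\eps e^{-\delta s}+C_\eps\big(\|\tilde z\|_Y+e^{-(\delta+2\sigma)s}\big).
\]
It remains to choose $\eps$ small and then $s_0$ large.
\end{proof}

\subsection{Choice of the initial data}
Give the finite-dimensional space $\Pi Y$ a scalar product for which $\langle\cL b,b\rangle\ge-\frac\delta2|b|^2$. This is possible because the eigenvalues have nonnegative real parts. Even test functions are dense in $Y$, so there is a linear map $\iota$ from $\Pi Y$ to the even functions in $C_c^\infty(\RR^d)$ with $\Pi\iota b=b$.

For $b_0\in\Pi Y$ with $|b_0|\le1$ we take
\[
U(s_0)=\Phi_{s_0}+e^{-(\delta+\sigma)s_0}\,\iota b_0
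\]
and define $v_0$ by \eqref{v0}. For large $s_0$ these data are nonnegative, because $\Phi>0$. They satisfy $\tilde z(s_0)=z(s_0)$, $\tn{z(s_0)}\le\frac12e^{-\delta s_0}$ and $Z(s_0)=0$.

Let $b(s)=e^{(\delta+\sigma)s}\,\Pi\tilde z(s)$, so that $b(s_0)=b_0$. Let $s^*=s^*(b_0)$ be the supremum of those $s_1$ for which the solution exists on $[s_0,s_1]$ and satisfies \eqref{boot} and $|b|\le1$ there.

On such an interval, Duhamel's formula, Lemma \ref{lem:lin} and \eqref{low} bound the norm of $(1-\Pi)\tilde z$ by $Ce^{-(\delta+\sigma)s}$. Hence $\|\tilde z\|_Y\le Ce^{-(\delta+\sigma)s}$. By \eqref{high}, for large $s_0$ the function $g=e^{\delta s}\tn{z}$ obeys
\[
g'\le-\frac\theta4g+\frac\theta8,
\]
and so $g\le\frac12$. Lemma \ref{lem:Z} gives $\tn{Z}\le\frac12$. Thus both bounds in \eqref{boot} improve. If $s^*<\infty$, then the solution continues past $s^*$ by Lemma \ref{lem:local}, and necessarily $|b(s^*)|=1$.

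By \eqref{low} we have $|b'-(\cL+\delta+\sigma)b|\le Ce^{-\sigma s}$. So, at any $s\le s^*$ with $|b(s)|=1$,
\[
\frac d{ds}|b|^2\ge\delta-Ce^{-\sigma s_0}>0 .
\]
Suppose that $s^*(b_0)$ were finite for every $b_0$. By this transversality and continuous dependence on the data, $s^*$ would be continuous, with $s^*=s_0$ when $|b_0|=1$. Then $b_0\mapsto b(s^*)$ would retract the unit ball of $\Pi Y$ onto its boundary, which contradicts Brouwer's theorem.

Hence $s^*(b_0)=\infty$ for some $b_0$. For this solution $\|U-\Phi\|_{L^\infty(\Omega_s)}\le Ce^{-\delta s}$ for all $s\ge s_0$, which is the asserted estimate. Finally, by \eqref{decay} the initial mass is
\[
e^{(1-d\beta)s_0}\|U(s_0)\|_{L^1}\le Ce^{(1-d\beta)s_0/2},
\]
which tends to zero as $s_0\to\infty$. This completes the proof of Theorem \ref{thm2}.

\subsection{Proof of Corollary \ref{cor1}}
Assume \eqref{thr}, that is, $\mu\ge1-\alpha/d$. If $d=3$ and $\alpha<3/2$, or if $d=4$ and $\alpha<1$, this implies $\mu>(d-1)/4$. If $r=0$, it forces $d=1$. So Theorem \ref{thm1} applies in all the listed cases.

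Now let $\alpha<d\lambda$, and let $n\le d$ be the least integer with $n\lambda>\alpha$. A solution on $\TT^n$ is also a solution on $\TT^d$, so it suffices to verify \eqref{beta} in dimension $n$.

If $n\lambda\le2$, then $\frac12\le\frac1{n\lambda}<\frac1\alpha$, and every large $j$ will do. This is the case when $d\lambda\le2$, in particular when $d\le2$, and also when $r=0$.

Otherwise $2<n\lambda\le\alpha+\lambda<3$. Let $j$ be the largest integer with $\beta=\frac1{n\lambda}+\frac1{2j}>\frac12$. Then $j\ge3$, and by maximality
\[
\beta\le\frac12+\frac1{2j(j+1)}\le\frac{13}{24}.
\]
Thus \eqref{beta} holds if $\alpha<24/13$, which covers the remaining cases.

\appendix

\section{On the fractional Laplacian}
For smooth periodic $f$ we have
\[
\Lambda^\alpha f(x)=\mathrm{P.V.}\int_{\TT^d}\big(f(x)-f(x+h)\big)K_\alpha(h)\,dh,\qquad K_\alpha(h)=\sum_{n\in\mathbb Z^d}\frac{c_{d,\alpha}}{|h+2\pi n|^{d+\alpha}},
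\]
and $K_\alpha$ is comparable to $|h|^{-d-\alpha}$ on $\TT^d$. For $1<q<\infty$ and scalar or tensor valued $f$, symmetrisation and Minkowski's inequality give
\begin{equation}\label{basic}
\int|f|^{q-2}f\cdot\Lambda^\alpha f\ge0,\qquad\|\Lambda^\alpha f\|_{L^q}\le C\|f\|_{W^{2,q}}.
\end{equation}
Both hold on larger tori as well, with the same constant.

The next lemma is a Morrey-space form of the pointwise bounds in \cite{BG,CV}.

\begin{lem}\label{lem:point}
Let $f\ge0$ be smooth, with maximum $M=f(x_0)$. Suppose that $\int_{B_\rho(x_0)}f\le K\rho^{d-\gamma}$ for all $\rho\le1$, where $\gamma>0$. Then $\Lambda^\alpha f(x_0)\ge cM^{1+\alpha/\gamma}-C$, with $c,C$ depending only on $d,\alpha,\gamma,K$.
\end{lem}

\begin{proof}
The integrand in $\Lambda^\alpha f(x_0)$ is nonnegative. So for $\rho\le1$
\[
\Lambda^\alpha f(x_0)\ge c\rho^{-d-\alpha}\big(M|B_1|\rho^d-K\rho^{d-\gamma}\big).
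\]
If $M|B_1|\ge2K$, take $\rho^\gamma=2K/(M|B_1|)$. Otherwise the claim is trivial.
\end{proof}

\begin{lem}\label{lem:weight}
Put $\cG\psi(x)=\int_{\TT^d}(\psi(x)-\psi(x+h))^2K_\alpha(h)\,dh$. For $p>1$ and smooth $f\ge0$, $\psi\ge1$,
\[
p\int\psi f^{p-1}\Lambda^\alpha f\ge c\|\Lambda^{\alpha/2}f^{p/2}\|_{L^2}^2-C\int f^p\,\cG\psi ,
\]
with constants that are locally uniform in $p$. Moreover $\|\cG\psi\|_{L^q}\le C\|\nabla\psi\|_{L^{2q}}^2$ for $q\ge1$.
\end{lem}

\begin{proof}
We may truncate the kernel near $h=0$ and remove the truncation at the end. For $a,b\ge0$, strict convexity, homogeneity and Taylor's formula at $a=b$ give
\[
pa^{p-1}(a-b)\ge a^p-b^p+c\,(a^{p/2}-b^{p/2})^2 .
\]
With $g=f^{p/2}$, this shows that $pf^{p-1}\Lambda^\alpha f\ge\Lambda^\alpha(g^2)+c\,\cG g$. By symmetrisation and the Cauchy--Schwarz inequality,
\[
\Big|\int\psi\,\Lambda^\alpha(g^2)\Big|\le\int g\,(\cG\psi)^{1/2}(\cG g)^{1/2}.
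\]
The first claim follows from Young's inequality and $\int\cG g=2\|\Lambda^{\alpha/2}g\|_{L^2}^2$. The second follows from Minkowski's inequality, since $|h|^2K_\alpha(h)$ is integrable.
\end{proof}

\begin{lem}\label{lem:newton}
Let $d\ge3$, and let $\phi_\rho$ be as in the proof of Lemma \ref{lem:morrey}. On $\RR^d$, the function $\Lambda^\alpha\phi_\rho$ is integrable and $\Lambda^\alpha\phi_\rho\ge-C\rho^2(\rho+|x|)^{-d-\alpha}$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. For $|x|\ge2$ we have $|\Lambda^\alpha\phi_1|\le C|x|^{-d-\alpha}$. For $|x|\le2$, note that $\Lambda^\alpha|x|^{2-d}$ is a positive multiple of the Riesz kernel $|x|^{2-\alpha-d}$, while $|x|^{2-d}-\phi_1$ is bounded together with its derivatives.
\end{proof}

\section{Local solvability}

\begin{lem}\label{lem:local}
For nonnegative $u_0,v_0\in C^\infty(\TT^d)$, the system \eqref{sys} has a unique maximal smooth solution on an interval $[0,T_{\max})$. It is nonnegative, and on compact subintervals it depends continuously on the data in $C^\infty$. If $T_{\max}<\infty$, then $u$ is unbounded.
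\end{lem}

\begin{proof}
This is the usual energy method, and we give the a priori estimate. Let $l>d/2+2$ be an integer and $q=\max\{4,4d/\alpha\}$. The second equation gives
\[
\tau\frac d{dt}\|v\|_{H^{l+1}}^2+\|v\|_{H^{l+2}}^2\le\|u\|_{H^l}^2 .
\]
In the $H^l$ estimate for $u$ we integrate the top-order transport term by parts. The nonlinear terms of order $l$ are then bounded by $\int|\nabla^lu|\,|\nabla^iA|\,|\nabla^{l-i}u|$, with $0\le i\le l$ and $A\in\{u,\nabla^2v\}$. By the Gagliardo--Nirenberg inequalities and the embedding $H^{\alpha/4}\subset L^{2q/(q-2)}$, each of them is at most
\[
C\big(\|A\|_{L^q}\|u\|_{H^l}+\|u\|_{L^q}\|A\|_{H^l}\big)\|u\|_{H^l}^{1/2}\|u\|_{H^{l+\alpha/2}}^{1/2},
\]
and so are the terms of order zero. By Young's inequality, $\mathcal E=\|u\|_{H^l}^2+\tau\|v\|_{H^{l+1}}^2$ satisfies
\[
\mathcal E'\le C\big(1+\|u\|_{L^q}^4+\|\nabla^2v\|_{L^q}^4\big)\,\mathcal E .
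\]
The same estimate holds for Galerkin approximations. It yields local existence and persistence of smoothness. Uniqueness and continuous dependence follow from the corresponding estimate for differences in $L^2\times H^1$ and from interpolation. Nonnegativity follows from the maximum principle. If $T_{\max}<\infty$ and $u$ is bounded, then the coefficient of $\mathcal E$ is integrable in time by \eqref{MR}, and the solution can be continued.
\end{proof}

\end{document}
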